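\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Twins in digraphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $G$, let $h(G)$ be the largest size of two disjoint, equally large vertex sets $A,B$ with as many edges from $A$ to $B$ as from $B$ to $A$. Bollob\'as, Kittipassorn, Narayanan and Scott asked for the minimum $h(n)$ of $h(G)$ over all $n$-vertex digraphs. We determine $h(n)$ up to a polylogarithmic additive error, by showing that $h(n)\ge n/2-(\log n)^{O(1)}$. This follows from a theorem on the row sums of arbitrary $\{0,\pm1\}$-matrices, which is best possible up to the power of the logarithm.

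We also show that every $n$-vertex $k$-uniform hypergraph has two disjoint sets of the same size $n^{1-o(1)}$ which span the same number of edges. This gives the optimal exponent in a problem studied by Caro and Yuster.
\end{abstract}

\section{Introduction}

Many problems in combinatorics ask for \emph{twins}: two large disjoint parts of a given structure on which some statistic takes exactly the same value. Caro and Yuster \cite{CY} initiated the study of the following instance. Let $f(n)$ be the largest $m$ such that every $n$-vertex graph has two disjoint sets of at least $m$ vertices, of equal size and spanning equally many edges. They showed that $\Omega(\sqrt n)\le f(n)\le n/2-\Omega(\log\log n)$, and that sparse graphs have twins of size $n/2-o(n)$. Axenovich, Martin and Ueckerdt \cite{AMU} obtained further results for sparse graphs and forests. Finally, Bollob\'as, Kittipassorn, Narayanan and Scott \cite{BKNS} proved that $f(n)=n/2-o(n)$.

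In the concluding section of \cite{BKNS}, the authors raise a directed version of the problem. For a digraph $G$, let $h(G)$ be the largest $m$ for which there are disjoint $A,B\subseteq V(G)$ of size $m$ such that the number of edges from $A$ to $B$ equals the number of edges from $B$ to $A$. They ask to determine $h(n)$, the minimum of $h(G)$ over all $n$-vertex digraphs. The two problems differ in that $f(n)$ compares a quantity depending on $A$ alone with one depending on $B$ alone, whereas $h(n)$ concerns only the interaction between the two sets. To our knowledge, it was not known whether $h(n)=n/2-o(n)$. Our first result shows that much more is true.

\begin{theorem}\label{thm:digraph}
There are absolute constants $c,C>0$ such that for all large enough $n$,
$$\frac n2-(\log n)^C\le h(n)\le \frac n2-c\log\log n.$$
\end{theorem}

We deduce the lower bound from a statement about matrices, in which no symmetry or antisymmetry is assumed. For $a:V\times V\to\mathbb Z$ and $X,Y\subseteq V$, write $a(X,Y)=\sum_{x\in X,\,y\in Y}a(x,y)$.

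\begin{theorem}\label{thm:matrix}
There is an absolute constant $C$ such that the following holds for all large enough $n$. Let $|V|=n$ and $a:V\times V\to\{0,\pm1\}$. Then there are disjoint $A,B\subseteq V$ with $|A|=|B|\ge n/2-(\log n)^C$ and $a(A,A\cup B)=a(B,A\cup B)$.
\end{theorem}

Theorem \ref{thm:matrix} is tight up to the value of $C$. To see this, put $s=\lfloor\log_4n\rfloor$ and take a $0/1$-matrix with $s$ nonzero rows, the $i$th of which has $4^i$ ones. If fewer than $s/2$ elements lie outside $A\cup B$, then the heaviest remaining row outweighs all other remaining rows together.

Our second topic is statistics of higher degree. Caro and Yuster \cite{CY} also considered two sets of equal size which induce the same number of copies of a fixed $k$-vertex graph $H$. If the sets may share $t$ vertices, they obtained sets of size $\Omega(n^{1-(2k-1)/(2k+2t+1)})$. For disjoint sets, Lov\'asz's theorem on Kneser graphs \cite{Lovasz} gives size $\Omega(n^{1/k})$. We show that the correct exponent is $1$, for every $H$ and already for $t=0$.

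\begin{theorem}\label{thm:hyper}
For all $k,r,\ell\ge1$ there is $C$ such that the following holds for all large enough $n$. In every $r$-coloring of the $k$-subsets of an $n$-set, there are $\ell$ disjoint sets of the same size, at least
$$n\cdot 2^{-C(\log n)^{1-2^{-k}}},$$
such that each color appears equally often in all of them.
\end{theorem}

Given a graph, color each $k$-set by the isomorphism type of the subgraph it induces. Theorem \ref{thm:hyper} then gives disjoint sets of size $n^{1-o(1)}$ which agree on the counts of all $k$-vertex graphs at once.

Our approach to digraphs resembles the switching method which Christoph, Gishboliner and Krivelevich \cite{CGK} used to find subgraphs of large discrepancy. They take many disjoint pairs of vertices with similar degrees but different neighborhoods, fix the rest of the configuration, and switch a suitable subset of the pairs. We use switches to make a discrepancy exactly zero. Pairs with controlled degree difference, combined with vertex deletions, also underlie the proof in \cite{BKNS}.

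\section{Proof of Theorems \ref{thm:digraph} and \ref{thm:matrix}}

We begin with a sketch. By the pigeonhole principle, almost all of $V$ can be covered by small \emph{switches}, that is, pairs of sets of equal size and equal total row sum. Each switch contributes one of its sets to $A$ and the other to $B$. Reversing a switch changes the imbalance by an amount which depends only on how the switch sees the uncovered vertices, and which is therefore small. The difficulty is to reach exactly zero.

We distinguish two cases. If the switches can be arranged so that each one interacts with few others, then a maximal exact solution can be extended as long as many switches remain. Otherwise, there are many switches whose deletion changes the effect of many other switches, and we arrange them into triangular structures called \emph{ladders}. Each ladder has a small modulus $Q$. We first solve the problem modulo $2Q$, in such a way that the solution remains valid for many choices of which rungs of one ladder to delete. For one of these choices, reversing switches corrects the remaining error.

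Section \ref{sec:sparse} introduces switches and treats the first case. Section \ref{sec:mod} deals with congruences, and Section \ref{sec:main} treats the second case. The theorems are derived in Section \ref{sec:together}. All logarithms are in base 2, $n$ is assumed to be large, and $L:=\lceil4\log n\rceil$.

\subsection{Balance through switches}\label{sec:sparse}

Fix $a:V\times V\to\{0,\pm1\}$ with $|V|=n$.

\begin{definition}[switch]
A \emph{switch} is a pair $\sigma=(\sigma^+,\sigma^-)$ of disjoint subsets of $V$ with $|\sigma^+|=|\sigma^-|$ and $a(\sigma^+,V)=a(\sigma^-,V)$. It \emph{covers} $V(\sigma):=\sigma^+\cup\sigma^-$, and its \emph{size} is $|V(\sigma)|$. For $U\subseteq V$, put
$$\sigma(U):=a(\sigma^+,U)-a(\sigma^-,U).$$
A \emph{system} is a family of pairwise disjoint nonempty switches.
\end{definition}

Write $-\sigma=(\sigma^-,\sigma^+)$, and for disjoint switches let $\sigma+\tau=(\sigma^+\cup\tau^+,\sigma^-\cup\tau^-)$. We abbreviate $\sigma(V(\tau))$ to $\sigma(\tau)$. Thus $\sigma(\tau)$ changes sign when $\sigma$ is reversed, but not when $\tau$ is. The \emph{imbalance} of $\sigma$ is $F(\sigma):=\sigma(\sigma)$. Call $\sigma$ \emph{balanced} if $F(\sigma)=0$. To prove Theorem \ref{thm:matrix}, it suffices to find a balanced switch covering all but $L^{O(1)}$ vertices.

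We have $F(-\sigma)=-F(\sigma)$, and for disjoint switches
\begin{equation}\label{eq:sum}
F(\sigma+\tau)=F(\sigma)+F(\tau)+\sigma(\tau)+\tau(\sigma).
\end{equation}
Also, $\sigma(V)=0$. Hence, if a system $\Sigma$ covers exactly the set $K$, then for all signs $\varepsilon_\sigma\in\{\pm1\}$,
\begin{equation}\label{eq:linear}
F\Big(\sum_{\sigma\in\Sigma}\varepsilon_\sigma\sigma\Big)=\sum_{\sigma\in\Sigma}\varepsilon_\sigma\,\sigma(K),
\qquad\text{where}\quad \sigma(K)=-\sigma(V\setminus K).
\end{equation}

\begin{lemma}\label{lem:pigeon}
\begin{enumerate}
\item There is a system $\Sigma_0$ of switches of size at most $L$ which covers all but fewer than $L$ vertices.
\item Let $U_1,\dots,U_j\subseteq V$ with $j\le L$. Any $L^2$ members of a system have a nonempty subfamily with a signed sum $\sigma$ satisfying $\sigma(U_1)=\dots=\sigma(U_j)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $X$ ranges over the subsets of a set of $L$ vertices, the pair $(|X|,a(X,V))$ takes at most $(L+1)(2Ln+1)<2^L$ values. If $X\ne X'$ give the same value, then $(X\setminus X',X'\setminus X)$ is a nonempty switch. Removing such switches greedily proves Item 1.

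For Item 2, assign to each subfamily, with sum $\sigma$, the vector $(\sigma(U_i))_{i\le j}$. There are at most $(2n^2+1)^L<2^{L^2}$ possible vectors. Take two subfamilies with the same vector, discard their common members, and subtract.
\end{proof}

We fix such a system $\Sigma_0$ from now on. The next lemma handles the first case of the sketch.

\begin{lemma}\label{lem:sparse}
Let $\Sigma$ be a system, let $R$ be the set of vertices it does not cover, and let $D\ge1$ be an integer. Suppose that $\sum_{\sigma\in\Sigma}|\sigma(R)|\le D$, and that $\sum_{\sigma\in\Sigma}|\sigma(\tau)|\le D$ for every $\tau\in\Sigma$. Then some signed sum of all but at most $2200D^5$ members of $\Sigma$ is balanced.
\end{lemma}
\begin{proof}
The empty sum is balanced. Let $\omega$ be a balanced signed sum with as many terms as possible, and let $\mathcal J$ be the set of omitted members. Suppose that $m:=|\mathcal J|>2200D^5$.

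The integers $\omega(\tau)$, $\tau\in\mathcal J$, lie in $[-D,D]$. So does their sum, which equals $\omega(V)-F(\omega)-\omega(R)=-\omega(R)$. We can order them so that all partial sums lie in $[-D,D]$: whenever possible, choose a term whose product with the current partial sum is nonpositive. Once this is impossible, the partial sums move monotonically to the total. In this order, any $2D+1$ consecutive terms contain a nonempty interval with sum zero. We thus get at least $m/(4D)$ disjoint switches $\zeta$, each a sum of between $1$ and $3D$ members of $\mathcal J$, with $\omega(\zeta)=0$.

For each such $\zeta$, let $y(\zeta):=F(\zeta)+\zeta(\omega)$. Since $\zeta(V)=0$,
$$y(\zeta)=-\zeta(R)-\sum_{\tau\in\mathcal J,\ V(\tau)\cap V(\zeta)=\emptyset}\zeta(\tau).$$
Therefore $\sum_\zeta|y(\zeta)|\le(m+1)D\le2mD$, and at least $m/(8D)$ of the switches $\zeta$ have $|y(\zeta)|\le16D^2$. It follows that more than $m/(264D^3)-1\ge 7D^2$ of them have the same value of $y$.

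For each $\zeta$, at most $3D^2$ of the switches $\zeta'$ satisfy $\zeta'(\zeta)\ne0$. A family of more than $7D^2$ of our switches therefore contains $\zeta\ne\zeta'$ with $\zeta(\zeta')=\zeta'(\zeta)=0$. Choose such a pair with $y(\zeta)=y(\zeta')$. By \eqref{eq:sum},
$$F(\omega+\zeta-\zeta')=y(\zeta)-y(\zeta')=0,$$
contradicting the choice of $\omega$.
\end{proof}

\subsection{Balance modulo $q$}\label{sec:mod}

We use the following bound on the Davenport constant; see \cite[Theorem 1.1]{AGP}.

\begin{theorem}\label{thm:davenport}
For $q\ge2$, every sequence of at least $q(1+d\ln q)$ elements of $\mathbb Z_q^d$ has a nonempty subsequence with sum zero.
\end{theorem}

The next two lemmas remove the cross terms in \eqref{eq:sum} by choosing switches one at a time, each orthogonal to the earlier ones. This is in the spirit of the diagonalization of forms, as in \cite{Birch}. In this subsection, $2\le q\le2L^8$ and all congruences are modulo $q$.

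\begin{lemma}\label{lem:completion}
Let $\Sigma$ be a system, and let $\pi_0,\dots,\pi_L$ be switches disjoint from its members. Then there is $\Sigma'\subseteq\Sigma$ with $|\Sigma\setminus\Sigma'|\le L^{25}$ whose sum $\omega$ satisfies $F(\omega)\equiv0$ and $\omega(\pi_i)+\pi_i(\omega)\equiv0$ for all $i$.
\end{lemma}
\begin{proof}
The empty family satisfies these congruences. Let $\Sigma'$ be a largest family which does, and suppose that it omits more than $L^{25}$ members. We choose disjoint switches $\zeta_1,\dots,\zeta_q$, each a nonempty sum of omitted members, such that
$$\zeta_j(\pi)+\pi(\zeta_j)\equiv0\qquad\text{for all }\pi\in\{\pi_0,\dots,\pi_L,\omega,\zeta_1,\dots,\zeta_{j-1}\}.$$
These are at most $L+q+1$ congruences, each additive in $\zeta_j$. By Theorem \ref{thm:davenport}, $\zeta_j$ can be found among any $O(L^{16}\log L)$ available members, so all $q$ choices can be made.

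Some nonempty subsequence of $F(\zeta_1),\dots,F(\zeta_q)$ has sum $0$ modulo $q$. By \eqref{eq:sum}, adding the corresponding switches to $\omega$ preserves all the congruences. This contradicts maximality.
\end{proof}

We now define the structures which arise in the second case. Put $T:=L^{125}$.

\begin{definition}[ladder]
A \emph{ladder} $\Lambda$ consists of \emph{rungs} $\tau_1,\dots,\tau_L\in\Sigma_0$, integers $1\le a_1,\dots,a_L\le L^4$, and families $\mathcal W_1,\dots,\mathcal W_L$ of $T$ \emph{witnesses} each, with the following properties.
\begin{enumerate}
\item Each witness is a signed sum of at most $L^2$ members of $\Sigma_0$, and all rungs and witnesses are pairwise disjoint.
\item Every $\sigma\in\mathcal W_i$ satisfies $\sigma(\tau_i)=a_i$, and $\sigma(\tau_j)=0$ for all $j<i$.
\end{enumerate}
The \emph{modulus} of $\Lambda$ is the least common multiple of all positive integers which divide at least half of $a_1,\dots,a_L$. For $I\subseteq[L]$, write $\Lambda[I]:=\sum_{i\in I}\tau_i$. Two ladders are \emph{disjoint} if their rungs and witnesses cover disjoint sets.
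\end{definition}

If $Q$ is the modulus, then each prime power dividing $Q$ divides at least half of the $a_i$. Hence $Q^{L/2}\le\prod_ia_i\le L^{4L}$, and so $Q\le L^8$.

\begin{lemma}\label{lem:start}
Among any $L^{10}$ pairwise disjoint ladders there is a ladder $\Lambda$ with the following property. There are a signed sum $\rho$ of rungs of the other ladders, and a family $\mathcal I$ of at least $2^{2L/3}$ subsets of $[L]$, such that $F(\rho+\Lambda[I])\equiv0$ for every $I\in\mathcal I$.
\end{lemma}
\begin{proof}
Let $t=\lfloor\log q\rfloor+1=O(\log L)$. We construct switches $\gamma_1,\dots,\gamma_t$, where each $\gamma_s$ is a sum of rungs from its own set of $L^9$ ladders.

Suppose that $\gamma_1,\dots,\gamma_{s-1}$ have been chosen. For each of the $L^9$ ladders $\Lambda$ reserved for step $s$, consider the vector
$$\big(\Lambda[I](\gamma_j),\ \gamma_j(\Lambda[I])\big)_{j<s}\in\mathbb Z_q^{2(s-1)},$$
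and let $z(\Lambda)$ be its most frequent value as $I$ ranges over the subsets of $[L]$. By Theorem \ref{thm:davenport}, the vectors $z(\Lambda)$ sum to zero over some nonempty set of these ladders. Let $\Lambda_s$ be one ladder from this set. For each of the others choose a set $I$ attaining $z(\Lambda)$, and let $\rho_s$ be the sum of the resulting switches $\Lambda[I]$.

At least $2^L/q^{2s-2}$ sets $I$ attain $z(\Lambda_s)$. Among them there is a family $\mathcal I_s$ of size at least $2^L/q^{2s-1}\ge2^{2L/3}$ on which $F(\rho_s+\Lambda_s[I])$ has a constant residue $f_s$. For every $I\in\mathcal I_s$, the switch $\gamma=\rho_s+\Lambda_s[I]$ satisfies
\begin{equation}\label{eq:orth}
F(\gamma)\equiv f_s,\qquad\text{and}\qquad\gamma(\gamma_j)\equiv\gamma_j(\gamma)\equiv0\quad\text{for all }j<s.
\end{equation}
Let $\gamma_s$ be any one of these switches.

As $2^t>q$, there are $\varepsilon_1,\dots,\varepsilon_t\in\{0,\pm1\}$, not all zero, with $\sum_j\varepsilon_jf_j\equiv0$. Let $s$ be the last index with $\varepsilon_s\ne0$; we may assume that $\varepsilon_s=1$. Take $\Lambda=\Lambda_s$, $\mathcal I=\mathcal I_s$ and $\rho=\rho_s+\sum_{j<s}\varepsilon_j\gamma_j$. By \eqref{eq:sum} and \eqref{eq:orth}, for each $I\in\mathcal I$ we have $F(\rho+\Lambda[I])\equiv\sum_j\varepsilon_jf_j\equiv0$.
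\end{proof}

\subsection{The main lemma}\label{sec:main}

The goal of this subsection is the following statement.

\begin{lemma}\label{lem:main}
If there are $L^{18}$ pairwise disjoint ladders, then there is a balanced switch covering all but at most $2L^{28}$ vertices.
\end{lemma}

Its proof needs one more ingredient, which turns a congruence into an equality.

\begin{lemma}\label{lem:signs}
Let $M\ge2$ and $1\le Q\le M$ be integers, and let $y_1,\dots,y_m\in[-M,M]$ be integers whose sum is divisible by $2Q$. Call a positive integer $y$ \emph{popular} if $|y_i|=y$ for at least $3M^3$ indices $i$. Suppose that there are popular integers, and that their greatest common divisor divides $Q$. Then $\sum_i\varepsilon_iy_i=0$ for some signs $\varepsilon_i\in\{\pm1\}$.
\end{lemma}
\begin{proof}
For each $y\in[M]$, change the signs of terms equal to $\pm y$, $Q$ equal terms at a time, until the numbers of terms equal to $y$ and to $-y$ differ by at most $Q$. The new sum $\Delta$ is still divisible by $2Q$, and $|\Delta|\le M^3$. Every popular $y$ now occurs at least $M^3$ times with each sign.

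By assumption, $\Delta/2=\sum_y\lambda_yy$ with integer coefficients, where $y$ ranges over the popular integers. Fix a popular $y_0$. We may reduce the coefficients so that $0\le\lambda_y<y_0$ for all $y\ne y_0$, and then $|\lambda_{y_0}|\le M^3/2+M^2\le M^3$. For each popular $y$, change the signs of $|\lambda_y|$ terms equal to $\operatorname{sgn}(\lambda_y)\,y$. The sum becomes zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Some $L^{10}$ of the ladders have the same modulus $Q\le L^8$. Apply Lemma \ref{lem:start} to them with $q=2Q$, obtaining $\Lambda,\rho,\mathcal I$. Let $\tau_i,a_i,\mathcal W_i$ be the data of $\Lambda$.

Let $\Sigma$ consist of the witnesses of $\Lambda$, together with all members of $\Sigma_0$ which are disjoint from $\rho$ and from the rungs and witnesses of $\Lambda$. Apply Lemma \ref{lem:completion} to $\Sigma$ and the switches $\rho,\tau_1,\dots,\tau_L$, obtaining $\Sigma'$ with sum $\omega$. By \eqref{eq:sum},
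\begin{equation}\label{eq:valid}
F(\omega+\rho+\Lambda[I])\equiv0\pmod{2Q}\qquad\text{for all }I\in\mathcal I.
\end{equation}

For $I\in\mathcal I$, let $\Sigma_I$ be the system consisting of $\Sigma'$, the signed rungs which make up $\rho$, and the rungs $\tau_i$ with $i\in I$. Let $K_I$ be the set it covers. All members of $\Sigma_I$ have size at most $L^3$, and
$$|V\setminus K_I|\le L+L^{25}\cdot L^3+L^2\le2L^{28}.$$
By \eqref{eq:linear} and \eqref{eq:valid}, the integers $\sigma(K_I)$, $\sigma\in\Sigma_I$, have absolute value at most $M:=2L^{31}$, and their sum is divisible by $2Q$.

Let $g(I)$ be the greatest common divisor of the integers which are popular for this sequence, with $g(I)=0$ if there are none. It suffices to find $I\in\mathcal I$ such that $g(I)$ is a positive divisor of $Q$. Indeed, Lemma \ref{lem:signs} and \eqref{eq:linear} then give a balanced switch covering $K_I$.

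Since $0\le g(I)\le M$, there is $\mathcal I'\subseteq\mathcal I$ with $|\mathcal I'|>2^{L/2}$ on which $g(I)$ has a constant value $g$. Call $i\in[L]$ \emph{branching} if $i=\max(I\triangle I')$ for some distinct $I,I'\in\mathcal I'$. Distinct members of $\mathcal I'$ differ at some branching index, so more than $L/2$ indices are branching.

Let $i=\max(I\triangle I')$ be branching. By the definition of a ladder, every $\sigma\in\mathcal W_i\cap\Sigma'$ satisfies
$$\sigma(K_I)-\sigma(K_{I'})=\pm a_i.$$
If $\sigma(K_I)\notin g\mathbb Z$, then $|\sigma(K_I)|$ is nonzero and not popular. This happens for at most $3M^4$ members of $\Sigma_I$, and the same holds for $I'$. Since
$$|\mathcal W_i\cap\Sigma'|\ge T-L^{25}>6M^4,$$
some witness has both $\sigma(K_I)$ and $\sigma(K_{I'})$ in $g\mathbb Z$. Hence $a_i\in g\mathbb Z$. So $g$ is positive and divides more than half of $a_1,\dots,a_L$. By the definition of the modulus, $g$ divides $Q$.
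\end{proof}

\subsection{Putting it all together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We try to build $L^{18}$ disjoint ladders, one rung at a time. If we succeed, then Lemma \ref{lem:main} completes the proof.

Suppose that the current ladder has rungs $\tau_1,\dots,\tau_{i-1}$, where $1\le i\le L$. Call a member of $\Sigma_0$ \emph{free} if it has not been used in any rung or witness so far, and let $U$ be the set of vertices not covered by free members. At most $L^{19}$ rungs have been chosen, so $|U|\le L^{O(1)}$. By repeated use of Item 2 of Lemma \ref{lem:pigeon}, we group all but fewer than $L^2$ free members into a system $\Sigma$ such that each $\sigma\in\Sigma$ is a signed sum of at most $L^2$ free members and
$$\sigma(U)=\sigma(\tau_1)=\dots=\sigma(\tau_{i-1})=0.$$
Note that $|\sigma(\tau)|\le L^4$ for all $\sigma\in\Sigma$ and $\tau\in\Sigma_0$.

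\paragraph{Case 1:} Some free $\tau$ has $\sigma(\tau)\ne0$ for more than $L^4T$ switches $\sigma\in\Sigma$. At most one of these intersects $\tau$. Among the others, $T$ have the same value of $|\sigma(\tau)|$, which we call $a_i$. Reverse them where necessary so that $\sigma(\tau)=a_i$, take them as $\mathcal W_i$, put $\tau_i=\tau$, and continue the construction.

\paragraph{Case 2:} There is no such $\tau$. Then $\sum_{\sigma\in\Sigma}|\sigma(\tau)|\le L^8T$ for every free $\tau$. Each member of $\Sigma$ consists of at most $L^2$ free members. The set $R$ not covered by $\Sigma$ consists of $U$ and fewer than $L^2$ free members, and $\sigma(U)=0$ for all $\sigma\in\Sigma$. So Lemma \ref{lem:sparse} applies with $D=L^{10}T$. It gives a balanced switch covering all but $|R|+2200D^5L^3\le L^{O(1)}$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digraph}]
Given a digraph, let $a(u,v)$ be the number of edges from $u$ to $v$ minus the number of edges from $v$ to $u$. Then $a$ is antisymmetric, so $a(A,A\cup B)-a(B,A\cup B)=2a(A,B)$ for disjoint $A,B$. The lower bound now follows from Theorem \ref{thm:matrix}.

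For the upper bound, we adapt the use of rapidly decreasing odd parts from \cite{CY}. Let $k=\lfloor\frac14\log\log n\rfloor$. Put $n_i=3^{3^{2k-i}}$ for $2\le i\le k$, and let $n_1=n-\sum_{i=2}^kn_i$ and $n_{k+1}=0$. Then $n_i\ge n_{i+1}^3$ for all $i\le k$. Take disjoint sets $V_1,\dots,V_k$ with $|V_i|=n_i$, and include all edges from $V_i$ to $V_{i+1}$ for $i<k$.

Suppose that $A,B$ are as in the definition of $h(G)$ and miss fewer than $k-1$ vertices. Let $m_i=|(A\cup B)\cap V_i|\ge n_i/2$ and $x_i=|A\cap V_i|-|B\cap V_i|$, and put $x_0=x_{k+1}=0$. The conditions on $A,B$ read
$$\sum_{i=1}^kx_i=0,\qquad\sum_{i=1}^km_i(x_{i-1}-x_{i+1})=0.$$
We show by induction on $j$ that $x_{j-1}=x_{j+1}$ for all $j\in[k]$. Assume this for all smaller indices. Then, for $i\le j$, we have $x_i=0$ if $i$ is even and $x_i=x_1$ if $i$ is odd. The first equation gives $|x_1|\le\sum_{i>j}n_i\le2n_{j+1}$, so $|x_i|\le2n_{j+1}$ for every $i$. The second equation now gives
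$$m_j|x_{j-1}-x_{j+1}|\le8n_{j+1}^2<m_j,$$
which completes the induction.

Using the first equation once more, we get that all $x_i$ are zero. So all $m_i$ are even. But $n_2,\dots,n_k$ are odd, so at least $k-1$ vertices are missed, a contradiction.
\end{proof}

\section{Hypergraphs}

In this section we prove Theorem \ref{thm:hyper}. We divide the vertices into $N=n^{o(1)}$ equal parts and consider unions of parts. The color counts are then a polynomial of degree $k$ in the choice of parts. If the required sets did not exist, then the value of this polynomial would always point to a short list containing one of the chosen parts. We show that this is impossible for a suitable random choice.

To do so, we split the random choice into layers and switch one layer while holding the others fixed. The interaction of a layer with the later ones has degree at most $k-1$, so by induction it does not point to any element of that layer. The information must then come from the value of the polynomial itself, which has too few bits to serve all layers. The use of geometrically growing layers resembles lower bounds for sampling from linear sketches; see \cite{KNPWWY}.

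\subsection{Polynomials do not point to their inputs}

\begin{definition}[degree]
A map $P$ from finite sequences over $[N]$ to an abelian group has \emph{degree at most $k$} if
$$P(x_1,\dots,x_t)=\sum_{I\subseteq[t],\ |I|\le k}w(x_I)$$
for some function $w$ on multisets, where $x_I$ denotes the multiset $\{x_i:i\in I\}$.
\end{definition}

A \emph{$K$-list} is a function $J$ which assigns a set of at most $K$ elements of $[N]$ to each pair consisting of a length and a group element. We say that $J$ \emph{catches} a sequence $X$ if some entry of $X$ lies in $J(|X|,P(X))$.

\begin{lemma}\label{lem:list}
For every $k\ge0$ and $\eta\in(0,1)$ there is a positive integer $C$ with the following property. Let $u,g,m,K,N$ be positive integers, put $R=2^{Cu^{2^k-1}}$, and suppose that $mR\le2^g$ and $N\ge2^{(2k+2)g}K$. Then there is a random length $t\in[m,mR]$ such that the following holds for a sequence $X$ of $t$ independent uniform elements of $[N]$. For every map $P$ of degree at most $k$ which takes at most $2^{ug}$ values on sequences of length at most $mR$, and every $K$-list $J$, the probability that $J$ catches $X$ is at most $\eta$.
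\end{lemma}
\begin{proof}
We use induction on $k$. Note that $g\ge C$, so we may assume that $g\ge8/\eta$. If $k=0$, take $t=m$. Then $P$ is constant, and the probability in question is at most $Km/N\le2^{-g}\le\eta$.

Now let $k\ge1$, and put
$$S=\lceil8u/\eta\rceil,\qquad u'=2uS,\qquad K'=2^{2g}K,\qquad\eta'=\eta/4.$$
Let $R'$ be the value of $R$ for the parameters $k-1,\eta',u'$. Since $S=O_\eta(u)$ and $u'=O_\eta(u^2)$, we have $(2R')^S\le R$ if $C$ is large enough.

For $i\in[S]$, let $m_i=m(2R')^{i-1}$. Let $Y_i$ be the random sequence given by the induction hypothesis with parameters $k-1,\eta',u',g,m_i,K',N$, and take $Y_1,\dots,Y_S$ to be independent. Let $X_i$ be the concatenation $Y_1\cdots Y_i$, with $X_0$ empty. Then $|Y_i|\ge|X_{i-1}|$ and $m\le|X_i|\le mR$ for $i\in[S]$. We take $X=X_i$ for a uniformly random $i\in[S]$. Given its length, $X$ has independent uniform entries.

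Fix $P$ and $J$. Let $J_i=J(|X_i|,P(X_i))$, and let $\eta_i$ be the probability that $J$ catches $X_i$. We need to show that $\frac1S\sum_i\eta_i\le\eta$. Given the lengths, the entries of $X_i$ are exchangeable, and $J_i$ does not depend on their order. Hence
\begin{equation}\label{eq:half}
\mathbb P[Y_i\text{ meets }J_i]\ge\eta_i/2.
\end{equation}

Put $Z=P(X_S)$ and $D_j=P(X_{j+1})-P(X_j)$. For $0\le i\le S$, let $\mathcal G_i$ denote the tuple consisting of all the lengths $|Y_j|$, the sequences $Y_{i+1},\dots,Y_S$, and the values $D_i,\dots,D_{S-1}$. As $P(X_i)=Z-\sum_{j\ge i}D_j$, the set $J_i$ is determined by $Z$ and $\mathcal G_i$. Also, $\mathcal G_{i-1}$ determines both $\mathcal G_i$ and $Y_i$. Writing $\mathbf H$ for entropy and $\mathbf I$ for mutual information, we get
\begin{equation}\label{eq:chain}
\sum_{i=1}^S\mathbf I(Z;Y_i\mid\mathcal G_i)\le\sum_{i=1}^S\big(\mathbf H(Z\mid\mathcal G_i)-\mathbf H(Z\mid\mathcal G_{i-1})\big)\le\mathbf H(Z)\le ug.
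\end{equation}

Let $H_i$ be the set of all $x\in[N]$ with $\mathbb P[x\text{ occurs in }Y_i\mid\mathcal G_i]>2^{-g}/K$. Since $|Y_i|\le2^g$, we have $|H_i|\le K'$. We claim that
\begin{equation}\label{eq:heavy}
\mathbb P[Y_i\text{ meets }H_i]\le\eta'.
\end{equation}
To see this, condition on all $Y_j$ with $j\ne i$. For $j\ge i$, every term of $D_j$ involves an entry of $Y_{j+1}$, and so involves at most $k-1$ entries of $Y_i$. Thus $P':=(D_i,\dots,D_{S-1})$ is a map of degree at most $k-1$ in $Y_i$. Each of its coordinates is a difference of two values of $P$, so it takes at most $2^{2ugS}=2^{u'g}$ values on sequences of length at most $m_iR'$. Under our conditioning, $\mathcal G_i$ is determined by $|Y_i|$ and $P'(Y_i)$, and hence $H_i$ is given by a $K'$-list. The induction hypothesis now gives \eqref{eq:heavy}.

Let $E_i$ be the event that $Y_i$ meets $J_i\setminus H_i$. By \eqref{eq:half} and \eqref{eq:heavy}, $p_i:=\mathbb P[E_i]\ge\eta_i/2-\eta'$. Now consider the distribution under which $(Z,\mathcal G_i)$ and $(Y_i,\mathcal G_i)$ keep their laws, but $Z$ and $Y_i$ are independent given $\mathcal G_i$. Under this distribution, $E_i$ has probability at most $K\cdot2^{-g}/K=2^{-g}$, by the definition of $H_i$. The relative entropy of the true distribution with respect to this one is $\mathbf I(Z;Y_i\mid\mathcal G_i)$. So the data processing inequality, applied to the indicator of $E_i$, gives
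$$\mathbf I(Z;Y_i\mid\mathcal G_i)\ge p_ig-1.$$
Together with \eqref{eq:chain}, this shows that $\sum_ip_i\le u+S/g$. Therefore
$$\frac1S\sum_{i=1}^S\eta_i\le2\eta'+\frac{2u}{S}+\frac2g\le\eta.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyper}}

Let $C_0$ be given by Lemma \ref{lem:list} for $k$ and $\eta=1/3$, and let $C_1=\max(C_0,4kr)$. Put
$$g=\big\lceil C_1(\log n)^{1-2^{-k}}\big\rceil,\qquad u=\Big\lceil\frac{3kr\log n}{g}\Big\rceil,\qquad K=2^g\ell,\qquad N=2^{(2k+2)g}K.$$
For large $n$ we have $u\le(\log n)^{2^{-k}}$, so $C_0u^{2^k-1}\le g$. Hence the lemma applies with $m=1$. Let $X$ be the random sequence it provides.

Fix disjoint vertex sets $V_1,\dots,V_N$ of size $\lfloor n/N\rfloor$. For a nonempty $e\subseteq[N]$ with $|e|\le k$, let $w(e)\in\mathbb Z^r$ count, by color, the $k$-subsets of $\bigcup_{x\in e}V_x$ which meet $V_x$ for every $x\in e$. Let $w$ be zero on all other multisets, and let $P$ be the corresponding map of degree at most $k$. If a sequence has no repeated entries, then $P$ records the color counts in the union of the corresponding parts. On sequences of length at most $2^g$, each coordinate of $P$ lies between $0$ and $(2^g+1)^kn^k\le n^{2k}$. So $P$ takes at most $n^{3kr}\le2^{ug}$ values on these sequences.

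Suppose that there are no $\ell$ pairwise disjoint nonempty sequences without repeated entries which have the same length and the same value of $P$. For $1\le t\le2^g$ and $v\in\mathbb Z^r$, take a maximal collection of pairwise disjoint sequences without repeated entries which have length $t$ and value $v$. Let $J(t,v)$ be the set of their entries, so that $|J(t,v)|\le K$. By maximality, $J$ catches $X$ whenever $X$ has no repeated entry. This has probability at least $1-2^{2g}/N\ge1/2$, contradicting Lemma \ref{lem:list}.

Thus $\ell$ such sequences exist. The corresponding unions of parts are disjoint, have the same color counts, and have the same size, which is at least $\lfloor n/N\rfloor\ge n\cdot2^{-O(g)}$. \qed

\section{Concluding remarks}

Theorem \ref{thm:digraph} determines $h(n)$ up to a polylogarithmic additive error, but it does not determine the order of $n/2-h(n)$. The example following Theorem \ref{thm:matrix} shows that a bound below $\log n$ would have to use the antisymmetry of the matrix, which our proof does not.

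\begin{problem}
Is $n/2-h(n)\le(\log\log n)^{O(1)}$?
\end{problem}

For hypergraphs, Theorem \ref{thm:hyper} determines the exponent but does not give sets of linear size. The argument of Section 2 does not apply directly, because the imbalance is no longer linear in the signs of the switches, as it is in \eqref{eq:linear}. The argument of Section 3 uses a sparse random choice of parts in an essential way.

\begin{problem}
Let $k\ge3$. Does every $n$-vertex $k$-uniform hypergraph have two disjoint sets of the same size $n/2-o(n)$ which span the same number of edges?
\end{problem}

\end{document}
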